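# The isolated left orders of $B_3$ are dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto proved that the braid group $B_3$ has infinitely many isolated left orders up to automorphism. We prove that the isolated orders are dense in $LO(B_3)$, that each has a finitely generated positive cone, and that the other orders form a Cantor set. This determines $LO(B_3)$ up to homeomorphism, and the same holds for all torus knot groups. The main step determines the homeomorphism type of the space of circular orders of every non-elementary finitely generated virtually free group. We also extend Matsumoto's theorem to every $B_n$, $n\ge3$.

## 1. Introduction

For a countable group $G$, let $LO(G)$ and $CO(G)$ be the spaces of left-invariant linear and circular orders. They are compact, metrizable and totally disconnected. We identify a left order with its positive cone. A cone that is finitely generated as a semigroup is isolated in $LO(G)$.

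### Previous results

Dubrovina and Dubrovin [DD] found a finitely generated cone on each $B_n$. Navas [N] and Ito [I1, I2] found such cones on torus knot groups and on further cyclic amalgams.

Mann and Rivas [MR] characterized the isolated circular orders of free groups by ping-pong. They constructed infinitely many isolated circular orders on $F_{2n}$, and isolated left orders on $F_{2n}\times\mathbb Z$. Malicet, Mann, Rivas and Triestino [MMRT] showed that neither kind exists in odd rank.

Matsumoto [M1, Theorem 3] proved that $B_3$ has infinitely many automorphism classes of isolated left orders. In [M2] he encoded these orders by Markov systems. Jibiki and Maruyama [JM] constructed infinitely many automorphism classes of isolated circular orders on the non-elementary groups $F_{2n}*\mathbb Z_{m_1}*\dots*\mathbb Z_{m_k}$, and of isolated left orders on certain central extensions of them. Recently Su [S] constructed a finitely generated cone on each $F_{2n}\times\mathbb Z$.

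These works construct or characterize isolated orders. We show that they approximate every order.

### New results

Let $\mathcal P\subset[0,1]$ be the middle-thirds Cantor set together with the midpoints of its gaps. By a theorem of Pełczyński [P], a compact metrizable space is homeomorphic to $\mathcal P$ if and only if its isolated points are dense and its other points form a Cantor set.

**Theorem A.** *Let $G$ be the fundamental group of a finite tree of groups whose vertex and edge groups are infinite cyclic, and assume that $G$ is not virtually abelian. Examples are $B_3=\langle x,y\mid x^2=y^3\rangle$ and all nontrivial torus knot groups. Then:*

1. *A left order of $G$ is isolated if and only if its cone is finitely generated.*
2. *The isolated orders are dense in $LO(G)$, and they form infinitely many $\operatorname{Aut}(G)$-orbits.*
3. *The non-isolated orders form a Cantor set. Hence $LO(G)\cong\mathcal P$.*

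Thus every finite subset of $B_3$ that lies in some positive cone lies in a finitely generated one.

**Theorem B.** *Let $\Gamma$ be finitely generated, virtually free, circularly orderable and not virtually cyclic. Put $b=\dim H^1(\Gamma;\mathbb Q)$.*

1. *If $b$ is odd, then $CO(\Gamma)$ is a Cantor set.*
2. *If $b$ is even, then $CO(\Gamma)\cong\mathcal P$. In particular the isolated orders are dense. They form infinitely many $\operatorname{Aut}(\Gamma)$-orbits.*

Let $LO^+(B_n)$ be the set of orders in which the full twist is positive.

**Theorem C.** *For each $n\ge3$ there is a homeomorphism from $LO^+(B_3)$ onto a clopen subset of $LO(B_n)$ that preserves finite generation of cones. It sends orders in distinct $\operatorname{Aut}(B_3)$-orbits to distinct $\operatorname{Aut}(B_n)$-orbits. Hence $B_n$ has infinitely many automorphism classes of isolated orders with finitely generated cone.*

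Theorem B(1) for free groups is due to [MMRT]. The infinitude of automorphism classes was known for the groups in [MR, M1, JM]. To my knowledge, the density statements, the homeomorphisms with $\mathcal P$ and Theorem A(1) are new already for $B_3$ and $F_2$, and Theorem C is new for $n\geq 4$.

### Method

We approximate a given circular order by a ping-pong action. Such an action has a finite number $\kappa$ of orbits of "chains", and its order is isolated if $\kappa=1$. The main step is a surgery that lowers $\kappa$ by two whenever $\kappa\ge3$, while preserving any prescribed finite part of the order.

The use of ping-pong comes from [MR], and its formulation on a Bass–Serre tree is close to [AAMMT]. Our parity count is a permutation version of the Euler characteristic argument in [MMRT]. Merging three cycles by moving an edge is a familiar device for graph embeddings of maximal genus; compare [X].

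## 2. Conventions and bending

In Sections 2–6, $\Gamma$ is as in Theorem B.

**The tree.** By [KPS], $\Gamma$ acts without inversions on a locally finite tree $T$, with finite stabilizers and finite quotient. Attach a free orbit of leaves and pass to its convex hull. We may then assume that some vertex $v_0$ has trivial stabilizer and that $T$ is the convex hull of $\Gamma v_0$. If $T/\Gamma$ has $n_0$ vertices and $n_1$ edges, then $b=n_1-n_0+1$. Torsion-free subgroups of $\Gamma$ act freely on $T$, so they are free.

An oriented edge $e$ has origin $e_-$, terminus $e_+$, reverse $\bar e$ and stabilizer $\Gamma_e$. Fix an invariant choice of positive orientation on the edges. Distances to edges are measured to their midpoints. Let $T_e$ be the half-tree on the $e_+$ side of $e$, and put
$$\Lambda_e=\{g: gv_0\in T_e\},\qquad |g|=d(v_0,gv_0).$$
Each $\Lambda_e$ is nonempty. The letter $R\geq1$ always denotes a number so large that every edge is within distance $R$ of $\Gamma v_0$. Let $N_R(c)$ be the set of circular orders agreeing with $c$ on $\{g:|g|\le R\}$. These sets form a neighbourhood basis at $c$.

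**Actions.** Let $S$ be the oriented circle, with base point $x_0$. "Right" means the positive direction. Intervals in $S$ and in circular orders run in that direction, and $[g,g]=\{g\}$.

An *action* is a homomorphism $\rho:\Gamma\to\operatorname{Homeo}_+(S)$ that is injective on finite subgroups. Finite subgroups then act freely. We often write $gx$ for $\rho(g)x$.

If $x_0$ has trivial stabilizer, its orbit *induces* a circular order on $\Gamma$. Every circular order arises in this way, through its dynamical realization [MR]. If $x_0$ has stabilizer $H$, each left order of $H$ has a *lexicographic extension* to a circular order of $\Gamma$: replace each point $gx_0$ by the linearly ordered block $gH$.

A finite subgroup of $\operatorname{Homeo}_+(S)$ freely permutes the complementary arcs of any nonempty finite invariant set. This gives two facts about free orientation-preserving actions of a finite group.

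- **(E1)** An equivariant bijection between nonempty finite invariant sets that preserves cyclic order extends to an equivariant element of $\operatorname{Homeo}_+(S)$.
- **(E2)** The equivariant elements of $\operatorname{Homeo}_+(S)$ fixing such a set pointwise form a path-connected space.

**Bending.** A *bending family* for $\rho$ consists of maps $f_e\in\operatorname{Homeo}_+(S)$ with
$$f_{\bar e}=f_e^{-1},\qquad f_{ge}=\rho(g)f_e\rho(g)^{-1}.$$
Put $F_v=f_{e_1}\cdots f_{e_k}$, where $e_1,\dots,e_k$ is any edge path from $v_0$ to $v$. Define the *bent action* by $\rho'(g)=F_{gv_0}\rho(g)$. Then
$$\rho'(g)F_v=F_{gv}\rho(g).\tag{1}$$
By (1), $\rho'$ is a homomorphism and is conjugate to $\rho$ on each vertex stabilizer. So it is an action.

Call the family *$R$-small* if each $f_e$ fixes pointwise the nonempty finite set
$$Y_e=\{gx_0: d(gv_0,e)\le R\}.$$
In that case
$$\rho'(g)x_0=\rho(g)x_0\qquad\text{for }|g|\le R.\tag{2}$$

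**Lemma 2.1.** *If $\rho$ induces $c$ and $c'\in N_{2R+2}(c)$, then $c'$ is induced by an $R$-small bending of $\rho$.*

*Proof.* Let $\rho'$ induce $c'$. By left invariance, $c$ and $c'$ agree on each set $X_v=\{g:d(gv_0,v)\le R+1\}$. Apply (E1) at one vertex of each orbit. This gives homeomorphisms $F_v$ satisfying (1) and $F_v\rho(g)x_0=\rho'(g)x_0$ for $g\in X_v$. After conjugating $\rho'$ by $F_{v_0}$, which fixes $x_0$, we may assume $F_{v_0}=\mathrm{id}$. The required family is $f_e=F_{e_-}^{-1}F_{e_+}$. ∎

## 3. Ping-pong systems

A *system* is an action together with a set $D(e)\subsetneq S$ for each oriented edge $e$. Each $D(e)$ is a nonempty finite union of disjoint nondegenerate closed arcs, and we require:

- **(P1)** $D(ge)=gD(e)$.
- **(P2)** $D(\bar e)=\overline{S\setminus D(e)}$.
- **(P3)** $D(e)\cap D(e')=\emptyset$ if $e\neq e'$ and $e_-=e'_-$.
- **(P4)** $x_0\notin D(e)$ if $e_-=v_0$.

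The points of $\partial D(e)=\partial D(\bar e)$ are the *marks* of $e$. Let $\Omega$ be the set of all marks. The *cells at $v$* are the components of $S\setminus\bigcup_{e_-=v}D(e)$. Each vertex has finitely many cells, and at least one.

### Cells and chains

If $e'$ follows $e$ on an oriented geodesic, then (P2) and (P3) give $D(e')\subset\operatorname{int}D(e)$. Consequently:

> A cell at $v$ lies in $\operatorname{int}D(e)$ if $v\in T_e$, and is disjoint from $D(e)$ otherwise.

So distinct cells are disjoint, cells contain no marks, and each mark belongs to a single unoriented edge. A mark of $e$ has a cell at $e_-$ on one side and a cell at $e_+$ on the other.

The stabilizer of a cell or a mark is finite and fixes a point, so it is trivial. Thus $\Gamma$ acts freely on cells and on marks, with finitely many orbits. By (P4), $gx_0$ lies in a cell at $gv_0$. In particular a system induces a circular order, and
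$$\Lambda_e=\{g:gx_0\in D(e)\}.\tag{3}$$

For $x\in\Omega$, let $(x,s(x))$ be the cell with left endpoint $x$. Then $s$ is an equivariant permutation of $\Omega$. It has no finite orbit, since such an orbit would fill $S$ with finitely many cells and marks.

Let $O$ be the union of all cells and marks. It is open, and we call its components *chains*. A chain is an open arc made of one bi-infinite $s$-orbit and the intervening cells. Its stabilizer shifts that orbit freely with finite quotient, so it is infinite cyclic.

A *type* is a $\Gamma$-orbit of chains. The *base type* is that of the chain containing $x_0$. The number $\kappa$ of types equals the number of cycles of $s$ on $\Omega/\Gamma$.

**Lemma 3.1.** *An open arc that meets two distinct chains of the same type meets chains of every type.*

*Proof.* We first show that point stabilizers are cyclic. Points of $O$ have trivial stabilizer. Let $x\notin O$. The condition $x\in D(e)$ selects exactly one orientation of each edge and exactly one outgoing edge at each vertex. The selected edges therefore all point to one end of $T$. The stabilizer of $x$ fixes this end. It is torsion-free, so it acts freely on $T$, and signed translation length embeds it in $\mathbb Z$.

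Now let $I$ be an open arc that misses some type. Remove from $S$ the closure of the union of the chains of that type, and let $I'$ be the component of the remainder containing $I$. Every chain meeting $I$ lies in $I'$.

Suppose that $J$ and $gJ$ are such chains. Then $gI'=I'$. The stabilizer of $I'$ fixes an endpoint, so it is cyclic, and it contains the infinite stabilizer of $J$. Hence $g^kJ=J$ for some $k\ge1$. Since $g$ preserves the linear order of $I'$, we get $gJ=J$. ∎

**Lemma 3.2.** *Every system satisfies $\kappa\equiv b+1\pmod 2$.*

*Proof.* A mark $x$ is the left endpoint of a component of $D(e)$ for exactly one oriented edge $e$. Let $\alpha(x)$ be the right endpoint of that component. The cycles of $\alpha$ correspond to the unoriented edges of $T$.

The point $s\alpha(x)$ is the left endpoint of the next component of $\bigcup_{e'_-=e_-}D(e')$. So the cycles of $s\alpha$ correspond to the vertices of $T$.

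On $\Omega/\Gamma$, the permutations $s$, $\alpha$ and $s\alpha$ therefore have $\kappa$, $n_1$ and $n_0$ cycles. The number $N=|\Omega/\Gamma|$ is even, because $\alpha$ exchanges the marks whose associated edge is positive with those whose associated edge is negative. Comparing signs gives
$$N-n_0\equiv(N-\kappa)+(N-n_1)\pmod 2,$$
and the lemma follows. ∎

### Constructing systems

Let $(f_e)$ be a bending family for $\rho$. Suppose that $E(e)\subsetneq S$ are nonempty finite unions of disjoint nondegenerate closed arcs satisfying (P1), (P3), (P4) and
$$f_e(E(\bar e))=\overline{S\setminus E(e)}.\tag{4}$$
By (1), the sets
$$D'(e)=F_{e_-}(E(e))\tag{5}$$
form a system for the bent action. Its cells at $v$ are the $F_v$-images of the components of $S\setminus\bigcup_{e_-=v}E(e)$. It suffices to check (4) for one orientation of each edge.

**Lemma 3.3.** *Every $N_R(c)$ contains an order induced by a system.*

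*Proof.* Let $\rho$ induce $c$. Choose an open arc $I\ni x_0$ with $gI\cap I=\emptyset$ whenever $g\ne1$ and $|g|\le 2R+1$. Choose a closed arc $A_0\subset I$ with $x_0$ in its interior.

For each of the finitely many oriented edges with $d(v_0,e)\le R$, choose a nondegenerate closed arc $A(e)\subset I$ as follows. If $v_0\in T_e$, take $A(e)=A_0$. Choose the remaining arcs disjoint from each other and from $A_0$. Place them to the right of $A_0$ for positive $e$, and to the left for negative $e$. Put
$$E(e)=\bigcup_{d(gv_0,e)\le R} gA(g^{-1}e).$$

Conditions (P1) and (P4) are clear. For (P3), consider two edges with the same origin. Arcs indexed by different elements $g$ lie in disjoint translates of $I$. Arcs indexed by the same $g$ are disjoint because at most one of the two edges points towards $gv_0$.

Let $e$ be positive, and index $Y_e=\{y_i\}$ cyclically. Let $[p_i,q_i]$ and $[p_i',q_i']$ be the components of $E(e)$ and $E(\bar e)$ associated with $y_i$. For each $i$, one of the following holds:

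- $y_i\in(p_i,q_i)$ and $y_i\in(q_i',p_{i+1}')$;
- $y_i\in(q_{i-1},p_i)$ and $y_i\in(p_i',q_i')$.

Hence the assignment
$$p_i'\mapsto q_{i-1},\qquad q_i'\mapsto p_i,\qquad y_i\mapsto y_i$$
preserves cyclic order. It is also $\Gamma_e$-equivariant, so by (E1) it extends to an equivariant homeomorphism $f_e$.

Do this for one positive edge in each orbit. We obtain an $R$-small bending family satisfying (4). Now apply (5) and (2). ∎

### Two modifications

The next two operations change neither the action nor the set $O$. So they preserve the chains, the types and the induced order.

**Fingers.** Let $C$ be a cell at $u$, let $e_-=u$, and let $I\subset C$ be a nondegenerate closed arc missing $\Gamma x_0$. For every $g$, add $gI$ to $D(ge)$ and remove its interior from $D(g\bar e)$. The arcs $gI$ lie in distinct cells, so the result is a system. In it, $\operatorname{int}I$ is a cell at $e_+$.

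Repeat this inside the new cell, and continue along the geodesic from $u$ to a vertex $v$. We call this *pushing a finger from $C$ to $v$*. The last cell created is the *tip*. The new marks are two in $C$ for each edge of the geodesic, together with their translates.

**Tightening.** Let $C$ be a cell at $u$, not of base type, whose two endpoints are marks of the same edge $e$, with $e_-=u$. Then $\overline C$ is a component of $D(\bar e)$. For every $g$, delete $g\overline C$ from $D(g\bar e)$ and add it to $D(ge)$.

Condition (P3) persists because $C$ is a cell at $u$ with endpoints in $D(e)$. The points of $\Gamma x_0$ are unaffected, so (P4) persists, and by (3) all the sets remain nonempty. The arc $\overline C$ is absorbed into a cell at $e_+$.

Tightening lowers $|\Omega/\Gamma|$. So after finitely many steps, the vertices of the successive cells of a given chain $J$, not of base type, form a path without backtracking. Then $J$ contains at most one mark of each edge.

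## 4. The surgery

**Proposition 4.1.** *Let a system with $\kappa$ types induce $c$, and fix $R$.*

1. *If $\kappa\ge3$, some system with $\kappa-2$ types induces an order in $N_R(c)$.*
2. *If $\kappa=2$, then $N_R(c)\ne\{c\}$.*

*Proof.* **Step 1: a small arc around a chain.** Choose a chain $J$ not of base type, and tighten it. Choose a mark $p\in J$. Orient its edge $e$ so that $D(e)$ has a component $[p',p]$ and $D(\bar e)$ has a component $[p,p'']$. Put
$$v=e_-,\qquad I^-=(p',p),\qquad I^+=(p,p''),\qquad I=I^-\cup\{p\}\cup I^+.$$
Then $J\subset I$. The $\Gamma_e$-translates of $I$ are pairwise disjoint, because $\Gamma_e$ freely permutes the components of $D(e)$ and those of $D(\bar e)$.

The *depth* $\delta(C)$ of a cell $C$ is the distance from its vertex to $e$. Choose $n\ge R$ so that, for each sign, every orbit of cells with a member in $I^\pm$ has a member in $I^\pm$ of depth at most $n$.

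Remove from $I$ the closures of the finitely many cells of depth at most $n$ that are not in $J$. Let $W$ be the component of the remainder containing $J$, and put $W^\pm=W\cap I^\pm$. The endpoints of $W$ are marks outside $J$, so every cell lies in $W$ or misses it. The points of $Y_e$ lie in cells of base type and depth at most $R$. Therefore
$$W\cap Y_e=\emptyset.\tag{6}$$

**Step 2: choosing two cells.** The arc $W^-$ meets both $J$ and the chain through the left endpoint of $W$. By Lemma 3.1, it meets some type $\tau^-$ other than that of $J$. Likewise $W^+$ meets such a type $\tau^+$.

If $\kappa\ge3$, we can choose $\tau^-\ne\tau^+$. Otherwise $W$ would meet only two types. By Lemma 3.1 it would then meet only two chains, $J$ and some $J'$. The chain $J'$ would contain both endpoints of $W$ and miss $J$, so it would contain $S\setminus W$. This leaves no room for a third type.

A chain other than $J$ that meets $W^\pm$ has an infinite half inside $W^\pm$. So every orbit of cells of type $\tau^\pm$ has a member in $W^\pm$. For each sign, choose one such orbit, and let $C^\pm$ have least depth among its members in $W^\pm$. If $\kappa=2$, both $\tau^\pm$ are the base type, and for both signs we choose the orbit of the cell containing $x_0$.

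*Claim. Suppose that $\gamma\notin\Gamma_e$ and that the unoriented edge $\gamma e$ lies on the geodesic from the vertex of $C^\pm$ to $v$. Then $\gamma^{-1}C^\pm$ misses $W$.*

We treat $C^-$; the other case is symmetric. We have
$$\delta(C^-)=d(e,\gamma e)+\delta(\gamma^{-1}C^-).$$
By minimality, $\gamma^{-1}C^-$ is not in $W^-$.

Suppose it is in $W^+$. Then its vertex lies in $T_{\bar e}$. So $\gamma\bar e$ points towards the vertex of $C^-$ and away from $e$, which gives
$$D(\gamma\bar e)\subset\operatorname{int}D(e).$$
By the choice of $n$, the orbit of $C^-$ contains a cell $C'\subset I^+$ with
$$\delta(C')\le n<\delta(\gamma^{-1}C^-).$$
This cell is outside $W$, so it lies to the right of $\gamma^{-1}C^-$ in $I^+$.

The arc $\gamma I^+$ lies in $\operatorname{int}D(e)$ and contains $C^-$, so it lies in $I^-$. Hence $\gamma C'$ lies between $C^-$ and $p$, and therefore in $W^-$. But
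$$\delta(\gamma C')\le d(e,\gamma e)+\delta(C')<\delta(C^-).$$
This contradicts minimality and proves the claim.

**Step 3: bringing the cells to one vertex.** Push a finger from $C^-$ to $v$ and another from $C^+$ to $v$. Both fingers are nontrivial, since $\delta(C^\pm)>n$. Call their tips $Z^-$ and $Z^+$.

If $\kappa=2$, we have $hx_0\in C^-$ and $gx_0\in C^+$ for some $g,h$. In that case, place the first finger to the left of $hx_0$ and the second to the right of $gx_0$. In either case, all translates of the two fingers are pairwise disjoint.

Let $Z^0\subset J$ be the cell with left endpoint $p$. The cells $Z^-,Z^0,Z^+$ are at $v$ and lie in three different $\Gamma$-orbits. If $\kappa\ge3$, they have three different types. With $s$ and $D$ now referring to the modified system, write
$$Z^-=(r,s(r)),\qquad Z^0=(p,s(p)),\qquad Z^+=(q,s(q)).$$

The new marks of $e$ lie in arcs $\gamma^{-1}C^\pm$, where $\gamma e$ is on the geodesic of the corresponding finger. By the claim and the disjointness of the $\Gamma_e$-translates of $I$, only $\gamma=1$ contributes marks in $W$. The finger from $C^+$ does not cross $e$. So the marks of $e$ in $W$ are exactly $r$, $s(r)$ and $p$.

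Put $W'=(r,s(q))\subset W$. It follows that
$$D(e)\cap W'=A,\qquad\text{where }A=[s(r),p].$$

**Step 4: moving $A$.** Choose a homeomorphism $\varphi_0$ that is the identity outside $W'$ and satisfies $\varphi_0(A)\subset Z^+$. Put
$$\varphi=\prod_{\gamma\in\Gamma_e}\gamma\varphi_0\gamma^{-1}.$$
The factors are supported in disjoint arcs, so $\varphi$ commutes with $\Gamma_e$.

Define a bending family by $f_{\gamma e}=\gamma\varphi\gamma^{-1}$ for $\gamma\in\Gamma$, with inverses on the reversed edges and the identity on all other edges. By (6), this family is $R$-small.

Put $E(\gamma e)=\gamma\varphi(D(e))$, and put $E(e')=D(e')$ for $e'\notin\Gamma e$. Conditions (P1) and (4) hold. The change from $D$ to $E$ is this: for each $\gamma$, at the vertex $\gamma v$, the arc $\gamma A$ is replaced by an arc inside $\gamma Z^+$. The cells $\gamma Z^+$ are distinct and miss $\Gamma x_0$, so (P3) and (P4) hold. Thus (5) defines a system, and by (2) its order $c'$ lies in $N_R(c)$.

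Identify the old marks with the new ones as follows. Give each edge an orientation $e'\notin\Gamma e$, and send $x\in\partial D(e')$ to $F_{e'_-}(x)$. This identification is equivariant. Let $s'$ be the successor map of the new system.

At $v$, deleting $A$ joins $Z^-$ to $Z^0$, and inserting $\varphi(A)$ cuts $Z^+$ in two. Hence
$$s'(r)=s(p),\qquad s'(p)=s(q),\qquad s'(q)=s(r).\tag{7}$$
The same holds for the translates of these marks, and $s'=s$ elsewhere. On $\Omega/\Gamma$ this says
$$s'=s\circ(r\ p\ q).$$

If $\kappa\ge3$, then $r,p,q$ lie in three different cycles of $s$. These cycles merge into one, which proves (1).

If $\kappa=2$, follow the new chain to the right from the orbit point of $g$. It runs up the second finger to $q$. By (7) it passes to $s(r)$. It then runs down the first finger to the orbit point of $h$. It meets no other orbit point on the way, so the $c'$-interval $(g,h)$ is empty.

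The $c$-interval $(g,h)$ is not empty, because the arc $(gx_0,hx_0)$ contains $S\setminus W$ and hence $Y_e$. So $c'\neq c$, which proves (2). ∎

## 5. Finite type and finite generation

A circular order is *discrete* if $(1,w)=\emptyset$ for some $w\ne1$. The successor of any $g$ is then $gw$. We say that $c$ has *finite type* if it is discrete and each $\Lambda_e$ is a finite union of closed intervals with endpoints in $\Gamma$.

**Lemma 5.1.** *A system with $\kappa=1$ induces an order of finite type.*

*Proof.* Every chain meets $\Gamma x_0$ in a bi-infinite discrete sequence tending to its two ends. So the order is discrete, and every mark lies between two consecutive orbit points. Thus each component of $D(e)$ that contains orbit points contains a first one and a last one. Now apply (3). ∎

We recall the standard correspondence between circular and linear orders; see [Z] and [MR, §5]. For $c\in CO(\Gamma)$, let $\varepsilon_c(g,h)=1$ if $g\ne1$ and $gh\in[1,g)$, and let $\varepsilon_c(g,h)=0$ otherwise. The set $G_c=\Gamma\times\mathbb Z$ is a group under
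$$(g,m)(h,n)=(gh,\ m+n+\varepsilon_c(g,h)).$$
It has the positive cone
$$P_c=\{(g,m):m\ge0\}\setminus\{(1,0)\}.$$
The element $t=(1,1)$ is central, positive and *cofinal*, meaning that every element lies between two of its powers.

Conversely, let $t$ be a central element of infinite order in a group $G$, with $G/\langle t\rangle=\Gamma$. Let $LO_t(G)$ be the set of orders in which $t$ is positive and cofinal. For $P\in LO_t(G)$, the interval $[1,t)$ is a set of coset representatives. Closing it up gives a circular order $\pi(P)$ on $\Gamma$. There is an isomorphism $(G,P)\cong(G_{\pi(P)},P_{\pi(P)})$ that fixes $t$ and induces the identity on $\Gamma$.

In any left order, the elements lying between two powers of a central element form a subgroup. So cofinality of $t$ can be checked on generators. In particular $LO_t(G)$ is open in $LO(G)$.

**Lemma 5.2.** *The map $\pi:LO_t(G)\to CO(\Gamma)$ is a local homeomorphism.*

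*Proof.* Fix $P\in LO_t(G)$ and a finite presentation $\Gamma=\langle g_i\mid r_j\rangle$. Let $\tilde g_i\in[1,t)$ lift $g_i$. For suitable integers $m_j$,
$$G=\langle \tilde g_i,t\mid t\text{ central},\ r_j(\tilde g)=t^{m_j}\rangle.$$
Let $U$ be the open neighbourhood of $P$ defined by $1\le\tilde g_i<t$. Let $U'$ be the set of $c$ for which $\tilde g_i\mapsto(g_i,0)$, $t\mapsto t$ defines a homomorphism $\Theta_c:G\to G_c$. Such a homomorphism is necessarily an isomorphism.

The value in $\Gamma\times\mathbb Z$ of a fixed word in the $(g_i,0)$ and $t$ is a locally constant function of $c$. Hence $U'$ is clopen, and $c\mapsto\Theta_c^{-1}(P_c)$ is a continuous map $U'\to U$. It is inverse to $\pi|_U$. Since $U'$ is compact, it is a homeomorphism. ∎

**Lemma 5.3.** *If $c$ has finite type, then $P_c$ is finitely generated and $c$ is isolated.*

*Proof.* Let $w$ be the successor of $1$, and put $\ell=|w|$. Suppose that $|g|\ge2\ell+2$. Let $e$ be the edge of the geodesic from $v_0$ to $gv_0$, oriented towards $gv_0$, with $d(v_0,e_-)=\ell+1$.

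Then $1\notin\Lambda_e$ and $g\in\Lambda_e$. By finite type, $\Lambda_e$ has a first element $k$ after $1$, and $k\in(1,g]$. Its predecessor $kw^{-1}$ is not in $\Lambda_e$. So the geodesic from $kw^{-1}v_0$ to $kv_0$ crosses $e$, and $d(e_-,kv_0)\le\ell$. Therefore
$$|k|\le2\ell+1<|g|,\qquad |k^{-1}g|\le \ell+(|g|-\ell-1)<|g|.$$
In particular $k\in(1,g)$, and so $(g,0)=(k,0)(k^{-1}g,0)$.

By induction on $|g|$, the cone $P_c$ is generated by $t$ and the elements $(g,0)$ with $0<|g|\le2\ell+1$. So $P_c$ is isolated, and by Lemma 5.2 so is $c$. ∎

**Lemma 5.4.** *Suppose that, in some action, $x_0$ has infinite cyclic stabilizer $H=\langle h\rangle$. Let $c_\pm$ be the lexicographic extensions in which $h^{\pm1}$ is the successor of $1$. Then $c_+$ and $c_-$ do not both have finite type.*

*Proof.* First, no coset of $H$ has an immediate successor in $\Gamma/H$. Otherwise, by transitivity, the successor map would be an equivariant bijection $gH\mapsto gkH$, and $k$ would normalize $H$. The normalizer of $H$ preserves the axis of $h$ in $T$, so it contains $H$ with finite index. The successive cosets $H,kH,k^2H,\dots$ would therefore close up and exhaust $\Gamma/H$. This would make $\Gamma$ virtually cyclic.

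Choose $e$ on the axis of $h$ so that $h^m\in\Lambda_e$ and $h^{-m}\notin\Lambda_e$ for large $m$. Suppose that both orders have finite type. Let $X$ be the finite set of endpoints of the intervals expressing $\Lambda_e$ in the two orders.

By the first paragraph, there is $y\notin H$ such that no coset in $(H,yH]$ meets $X$. For large $m$, the $c_+$-interval $[h^m,y]$ misses $X$, so $y\in\Lambda_e$. The $c_-$-interval $[h^{-m},y]$ also misses $X$, so $y\notin\Lambda_e$. This is a contradiction. ∎

## 6. Proof of Theorem B

Fix $c$ and $R$. By Lemma 3.3 and Proposition 4.1(1), some system with $\kappa\le2$ induces an order in $N_R(c)$.

If $b$ is odd, Lemma 3.2 gives $\kappa=2$. By Proposition 4.1(2), $N_R(c)$ has more than one point. So $CO(\Gamma)$ has no isolated point and is a Cantor set.

From now on let $b$ be even. Then $\kappa=1$. By Lemmas 5.1 and 5.3, $N_R(c)$ contains an isolated order of finite type. So the isolated orders are dense. Applying this when $N_R(c)=\{c\}$, we also obtain
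$$c\text{ is isolated}\iff c\text{ has finite type}.\tag{8}$$

### The non-isolated orders form a perfect set

Let $c$ be non-isolated. Take $R$ so large that the successor of $1$, if there is one, has length at most $R$. Choose $c'\ne c$ in $N_{2R+2}(c)$.

By Lemma 2.1 and (E2), there is a continuous path of $R$-small bendings from an action inducing $c$ to one inducing $c'$. If $x_0$ had trivial stabilizer all along the path, the orientation of each triple of orbit points would be constant. This would give $c=c'$. So at some time $x_0$ has stabilizer $H\ne1$.

The group $H$ is torsion-free, hence free. By (2), its nontrivial elements have length greater than $R$, and all lexicographic extensions of its left orders lie in $N_R(c)$.

If $H$ is not cyclic, it maps onto $\mathbb Z^2$ with left-orderable kernel, so it has uncountably many left orders. Only countably many of their extensions can be isolated.

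If $H$ is cyclic, both extensions differ from $c$, since their successors of $1$ have length greater than $R$. One of them is non-isolated, by Lemma 5.4 and (8).

In both cases, $N_R(c)$ contains a non-isolated order other than $c$.

### Automorphism classes

Let $\nu(c)$ be the supremum of the integers $m$ for which there are $g\in\Gamma$ and pairwise disjoint intervals $[x_i,y_i]$, $1\le i\le m$, with
$$g[x_i,y_i]\subset(x_i,y_i).$$
The function $\nu$ is $\operatorname{Aut}(\Gamma)$-invariant, and each set $\{\nu\ge m\}$ is open.

*If $c$ has finite type, then $\nu(c)<\infty$.* Take such a configuration with $m\ge2$, indexed cyclically. Then $g$ has infinite order. Let $e$ be an edge on its axis, oriented in the direction of translation.

For large $k$, the interval $[x_i,y_i]$ contains $g^kx_i\in\Lambda_e$. The element $g^{-1}$ maps $[y_i,x_{i+1}]$ into $(y_i,x_{i+1})$, so this open interval contains $g^{-k}y_i\notin\Lambda_e$. Thus at least $m$ intervals are needed to express $\Lambda_e$. There are finitely many orbits of edges, so $m$ is bounded.

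*Some order has $\nu=\infty$.* Fix any action. Rotation number gives injective homomorphisms from the vertex stabilizers to $\mathbb Q/\mathbb Z$, compatible with inclusions and conjugation. They extend to a homomorphism $\chi:\Gamma\to\mathbb Q/\mathbb Z$, by sending the stable letters of the graph of groups to $0$. Its kernel $K$ is torsion-free of finite index, so it is a nonabelian free group.

Let $K$ act on $\mathbb R$ so that one basis element $a_1$ is $x\mapsto x+1$, and another, $a_2$, maps each $[2i,2i+1]$ into its interior. Order $K$ by the orbit of $0$, breaking ties with a left order on the stabilizer. Then
$$a_2[a_1^{2i},a_1^{2i+1}]\subset(a_1^{2i},a_1^{2i+1})\qquad\text{for all }i\in\mathbb Z.\tag{9}$$
Let $\Gamma$ act on $S$ by rotations through $\chi$. The lexicographic extension of this order on $K$ has $\nu=\infty$.

By (8), this order is non-isolated. So the non-isolated orders form a nonempty perfect set, which is a Cantor set. Hence $CO(\Gamma)\cong\mathcal P$.

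By density, $\nu$ takes arbitrarily large finite values on isolated orders. They therefore form infinitely many $\operatorname{Aut}(\Gamma)$-orbits. ∎

**Corollary 6.1.** *Suppose that $b$ is even and that $G$ is a central extension of $\Gamma$ by $\langle t\rangle\cong\mathbb Z$. An order in $LO_t(G)$ is isolated if and only if its cone is finitely generated. These orders are dense in $LO_t(G)$. Every other order in $LO_t(G)$ is an accumulation point of non-isolated orders.*

*Proof.* Combine Theorem B and (8) with Lemmas 5.2 and 5.3. ∎

For example, on $F_{2n}\times\mathbb Z$, every left order with cofinal centre is a limit of finitely generated cones. This strengthens the existence theorem of [S].

## 7. Proof of Theorem A

The vertex groups of the finite tree of groups are pairwise commensurable. Their intersection $\langle t\rangle$ has finite index in each of them and is central in $G$.

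The quotient $\Gamma=G/\langle t\rangle$ is the fundamental group of a finite tree of finite groups. So it is virtually free with $b=0$. It is not virtually cyclic, since $G$ is not virtually abelian.

A generator of each vertex group has a power equal to $t$. So $t$ is cofinal in every left order, and
$$LO(G)=LO_t(G)\sqcup LO_{t^{-1}}(G).$$
Both pieces are clopen.

Embed each vertex group in $\mathbb Q$ with $t\mapsto1$. These embeddings define a homomorphism $\psi:G\to\mathbb Q$. The induced map $\Gamma\to\mathbb Q/\mathbb Z$ is injective on vertex groups, and its kernel is isomorphic to $K=\ker\psi$. Thus $K$ is a nonabelian free group.

Order $G$ lexicographically, using $\psi$ and an order on $K$ satisfying (9). This gives $P_\infty\in LO_t(G)$ with $\nu(\pi(P_\infty))=\infty$. In particular, $\Gamma$ is circularly orderable and $P_\infty$ is not isolated. Applying Corollary 6.1 to $t$ and $t^{-1}$ gives (1), (3) and the density in (2).

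The centre of $G$ meets $K$ trivially, so it embeds in $\psi(G)\cong\mathbb Z$. Hence every automorphism sends $t$ to $t^{\pm1}$. An automorphism relating two orders in $LO_t(G)$ must fix $t$, so the two orders have the same value of $\nu\circ\pi$.

On isolated orders approaching $P_\infty$, this value is finite and unbounded. So the isolated orders in $LO_t(G)$ already meet infinitely many $\operatorname{Aut}(G)$-orbits. ∎

## 8. Proof of Theorem C

Let $n\ge4$. Put $H=\langle\sigma_2,\dots,\sigma_{n-1}\rangle\cong B_{n-1}$, with full twist $z=(\sigma_2\cdots\sigma_{n-1})^{n-1}$. The elements $\beta=\sigma_2\cdots\sigma_{n-1}$ and $\beta\sigma_2$ generate $H$, and
$$\beta^{n-1}=(\beta\sigma_2)^{n-2}=z.$$
So the central element $z$ of $H$ is cofinal in every left order of $H$.

Let $Q\subset B_n$ be the semigroup generated by $H\sigma_1H$. Dehornoy's theorem [D] states that
$$B_n=Q\sqcup H\sqcup Q^{-1}.$$
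Thus, for each cone $P$ of $H$, the set $Q\cup P$ is a cone of $B_n$ in which $H$ is convex.

**Lemma 8.1.** *There is a finite set $\Phi\subset Q$ such that, for every cone $P$ of $H$ containing $z^{-1}$, the set $\Phi\cup P$ generates $Q\cup P$ as a semigroup.*

*Proof.* Put $u=\sigma_1^{-1}z\sigma_1$ and $u'=\sigma_1z\sigma_1^{-1}$. The generator $\sigma_1$ commutes with $\sigma_i$ for $i\ge3$, and
$$\sigma_1^{-1}\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2^{-1},\qquad \sigma_1\sigma_2\sigma_1^{-1}=\sigma_2^{-1}\sigma_1\sigma_2.$$
So $u$ and $u'$ are represented by words containing $\sigma_1$ at least twice and not containing $\sigma_1^{-1}$. In particular $u,u'\in Q$, and $u=y\sigma_1h_0$ for some $y\in Q$ and $h_0\in H$.

Put $\Phi=\{\sigma_1,u,u',y\}$, and let $M$ be the semigroup generated by $\Phi\cup P$. Since $z$ is negative and cofinal, each $h\in H$ can be written as $h=z^kp=pz^k$ with $k\ge1$ and $p\in P$. Then
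$$\sigma_1h=(u')^k\sigma_1p\in M.$$
So $\sigma_1H\subset M$. For any $h'\in H$, it follows that
$$h\sigma_1h'=p\,\sigma_1u^kh'=p\,\sigma_1u^{k-1}y\cdot\sigma_1(h_0h')\in M.$$
Thus $H\sigma_1H\subset M$, and so $M=Q\cup P$. ∎

By the lemma, a cone $\widehat P$ of $B_n$ that contains $\Phi\cup\{z^{-1}\}$ contains the cone $Q\cup(\widehat P\cap H)$, and hence equals it. Therefore
$$LO^+(B_{n-1})\longrightarrow LO(B_n),\qquad P\longmapsto Q\cup P^{-1},$$
is a homeomorphism onto the clopen set of cones containing $\Phi\cup\{z^{-1}\}$. It preserves finite generation, again by the lemma. Its image lies in $LO^+(B_n)$, because the full twist of $B_n$ belongs to $Q$.

Composing these maps embeds $LO^+(B_3)$ as a clopen subset of $LO(B_n)$. For every order in the image, the subgroup $B=\langle\sigma_{n-2},\sigma_{n-1}\rangle\cong B_3$ is convex. The restriction to $B$ is the original order, reversed $n-3$ times.

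A proper convex subgroup of $B$ meets the cofinal centre of $B$ trivially. So it embeds as a torsion-free subgroup of $\mathbb Z_2*\mathbb Z_3$, and is free. Convex subgroups are totally ordered by inclusion. Hence $B$ is the smallest convex subgroup of $B_n$ that is not free.

An automorphism of $B_n$ relating two orders in the image must therefore preserve $B$. Its restriction relates the two original orders of $B_3$. By Section 7, the finitely generated cones in $LO^+(B_3)$ meet infinitely many $\operatorname{Aut}(B_3)$-orbits. This completes the proof. ∎
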